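\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\db}{\bar\partial}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Unitary flat bundles and a K\"ahler criterion on solvmanifolds]
{Unitary flat bundles and a K\"ahler criterion in degree one on solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

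\begin{abstract}
We prove that a compact aspherical complex manifold with virtually solvable fundamental group is K\"ahler if and only if its first Aeppli and de Rham cohomologies have the same dimension for every unitary flat bundle. For an arbitrary complex structure on a $2n$-dimensional solvmanifold, at most $2n$ explicit line bundles need to be tested. This strengthens Kasuya's characterization of K\"ahler solvmanifolds by the hyper-strong-Hodge-decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact complex manifold with universal cover $\tilde X$. We identify a flat bundle $V$ over $X$, always of finite rank, with its monodromy representation. Thus $A^{p,q}(X,V)$ is the space of $V$-valued $(p,q)$-forms $\zeta$ on $\tilde X$ such that $\gamma^{\ast}\zeta=\gamma\cdot\zeta$ for $\gamma\in\pi_1(X)$, and $(A^{\ast,\ast}(X,V),\partial,\db)$ is a double complex. Flat line bundles are characters, and $1$ is the trivial character. We write $b_1(V)$ for the dimension of the first de Rham cohomology $H^1(X,V)$, $h^{p,q}(V)$ for the dimensions of the Dolbeault cohomologies, and $h^1_A(V)$ for the dimension of the first Aeppli cohomology
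\[
H^1_A(X,V)=\frac{\{\zeta\in A^1(X,V)\mid \partial\db\zeta=0\}}{\partial A^0(X,V)+\db A^0(X,V)}.
\]

\begin{definition}
The \emph{Hodge defects} of a unitary flat bundle $V$ are
\[
\delta(X,V)=h^{0,1}(V)+h^{0,1}(\bar V)-b_1(V),\qquad
\Delta(X,V)=h^1_A(V)-b_1(V).
\]
\end{definition}

We always have $0\le\delta\le\Delta$. The equality $\Delta(X,V)=0$ is the $\partial\db$-lemma for $V$-valued $2$-forms (Lemma \ref{defect}), and this is the lowest degree in which the $\partial\db$-lemma can fail.

Suppose $\delta(X,1)=0$. For each character $\chi$ of $\pi_1(X)$ there is then a unique closed holomorphic $1$-form $\theta_\chi$ with ${\rm Re}\int_\gamma\theta_\chi=\log|\chi(\gamma)|$ for all $\gamma$. We put
\[
\chi^u(\gamma)=\chi(\gamma)\,e^{-\int_\gamma\theta_\chi}.
\]
This is the unitary character which defines the same holomorphic line bundle as $\chi$.

By a solvmanifold we mean a quotient $G/\Gamma$, where $G$ is a simply connected solvable Lie group and $\Gamma$ is a lattice. If $\dim G=2n$, the adjoint action of $\Gamma$ on $\g_\C$ is triangular in a suitable basis, with diagonal characters $\alpha_1,\dots,\alpha_{2n}$. We call these characters of $\Gamma$ the \emph{roots}. One of them is trivial, and the set of roots is stable under complex conjugation.

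Kasuya \cite[Theorem 1.7]{K} proved that a solvmanifold admits a K\"ahler structure if and only if it admits a complex structure with the strong- and hyper-strong-Hodge-decompositions. The latter condition requires the $\partial\db$-lemma, in all degrees, for the pairs of operators $(\partial+\vartheta+\bar\theta,\ \db-\bar\vartheta+\theta)$, where $\vartheta$ and $\theta$ run over all holomorphic $1$-forms. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a compact aspherical complex manifold of complex dimension $n$ with virtually solvable fundamental group. The following conditions are equivalent.
\begin{enumerate}
\item $\Delta(X,V)=0$ for every unitary flat bundle $V$.
\item $\delta(X,V)=0$ for every unitary flat bundle $V$, and $\Delta(X,V)=0$ whenever $V$ has finite monodromy.
\item $X$ is biholomorphic to the quotient of $\C^n$ by a discrete subgroup of $\C^n\rtimes U(n)$ acting freely.
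\item The complex manifold $X$ admits a K\"ahler metric.
\end{enumerate}
If $X$ is homotopy equivalent to a solvmanifold with roots $\alpha_1,\dots,\alpha_{2n}$, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{4}
\item $\Delta(X,\rho)=0$ for every topologically trivial unitary flat line bundle $\rho$.
\item $\Delta(X,\alpha_i)=0$ for each root $\alpha_i$ of finite order, and $\delta(X,\alpha_i^u)=0$ for each non-unitary root $\alpha_i$.
\end{enumerate}
\end{theorem}

The first half of (6) includes $\Delta(X,1)=0$, so that $\alpha_i^u$ is defined. No invariance of the complex structure is assumed. A part of the proof does not need asphericity.

\begin{theorem}\label{groups}
Let $X$ be a compact complex manifold with virtually solvable fundamental group. Suppose that $\delta(X,V)=0$ for every unitary flat bundle $V$. Then $\pi_1(X)$ is virtually nilpotent. If moreover $\dim H_\ast(\tilde X,\Q)<\infty$ and $\Delta(X,V)=0$ whenever $V$ has finite monodromy, then $\pi_1(X)$ is virtually abelian.
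\end{theorem}

\begin{remark}
Condition (5) is the part of Kasuya's hypothesis in which the Higgs field $\theta$ is zero and the degree is two. So Theorem \ref{main} removes the Higgs fields and all higher degrees, and by (6) it removes all but at most $2n$ line bundles. Its conclusion concerns the given complex structure, while \cite[Theorem 1.7]{K} asserts that the smooth manifold has some K\"ahler structure. These are different statements, because the real $6$-torus carries the non-K\"ahler complex structures of Blanchard and Sommese (see \cite{COP}). The formality and Lefschetz conditions in \cite[Theorem 1.7]{K} do not involve a complex structure, and we leave them unchanged.
\end{remark}

\begin{remark}
The equivalence of (3) and (4) is due to Baues and Cort\'es \cite{BC}, following work of Benson--Gordon \cite{BG}, Arapura \cite{Ar2} and Hasegawa \cite{H1,H2} on nilmanifolds and solvmanifolds. Solvmanifolds in Fujiki's class $\mathcal C$ are treated in \cite{Ar2} and by Angella--Kasuya \cite{AK2}. Stelzig and Wilson \cite{SW} used untwisted conditions of $dd^c$-type in low degrees to restrict complex structures on certain homotopy types, such as filiform nilmanifolds. For K\"ahler $X$, the first assertion of Theorem \ref{groups} was proved by Arapura--Nori \cite{AN} for polycyclic groups and by Delzant \cite{De} in general. We use Delzant's theorem in Section \ref{solv}. The implication (6)$\Rightarrow$(3) does not depend on it.
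\end{remark}

\begin{remark}
The use of cohomology jump loci together with Kronecker's theorem comes from \cite{Be,Ar1,AN}; see also \cite{K}. The last two steps in the proof of Proposition \ref{jump} follow Beauville's argument for K\"ahler manifolds \cite{Be}. Section \ref{nilp} is modelled on Campana's theorem on K\"ahler manifolds with surjective Albanese map \cite{Cam}. These arguments integrate against a K\"ahler form of $X$, which we do not have. The new point is that the vanishing of the defects forces the relevant forms to descend along the Albanese map, so that the integration can be done on the base.
\end{remark}

\begin{remark}
In Section \ref{ex} we disprove four natural strengthenings of Theorem \ref{main}.
\begin{itemize}
\item Bundles with infinite monodromy cannot be omitted, even if all finite covers of $X$ satisfy the full $\partial\db$-lemma.
\item For a general $X$ as in the theorem, line bundles do not suffice. This example also gives an aspherical answer to \cite[Problem 1]{K}.
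\item The Aeppli number cannot be replaced by Hodge numbers in degree one.
\item Without solvability, (1) does not imply (4).
\end{itemize}
\end{remark}

\section{Hodge defects of unitary flat bundles}

Let $V$ be unitary and let $u\in A^0(X,V)$ satisfy $\partial\db u=0$. In a unitary basis,
\[
\sqrt{-1}\,\partial\db|u|^2=\sqrt{-1}\sum_j\left(\partial u_j\wedge\overline{\partial u_j}+\partial\bar u_j\wedge\overline{\partial\bar u_j}\right)\ge0 .
\]
Since $X$ is compact, $|u|^2$ is constant, and hence $du=0$. We refer to this as the \emph{maximum principle}.

\begin{lemma}\label{defect}
For a unitary flat bundle $V$ we have $0\le\delta(X,V)\le\Delta(X,V)$, and the following hold.
\begin{enumerate}
\item[(a)] If $\delta(X,V)=0$, every $\db$-closed form in $A^{0,1}(X,V)$ is the sum of a $d$-closed $(0,1)$-form and a $\db$-exact form. The conjugate statement holds for $\partial$-closed $(1,0)$-forms. Moreover, $H^1(X,V)$ is the direct sum of the spaces of $d$-closed $(1,0)$-forms and $d$-closed $(0,1)$-forms.
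\item[(b)] $\Delta(X,V)=0$ if and only if every $d$-exact and $\partial$-closed form in $A^2(X,V)$ lies in $\partial\db A^0(X,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the natural maps
\[
H^1(X,V)\longrightarrow H^{1,0}_{\partial}(X,V)\oplus H^{0,1}_{\db}(X,V)\longrightarrow H^1_A(X,V).
\]
The second is injective by definition. If $\partial u+\db v$ is closed, then $\partial\db(v-u)=0$, so $\partial u+\db v=du$ by the maximum principle. Thus the first is injective too. The middle space has dimension $h^{0,1}(\bar V)+h^{0,1}(V)$, which gives the inequalities.

If $\delta=0$, the first map is bijective. For a $\db$-closed $(0,1)$-form $\xi$ there is then a closed form $\zeta=\partial u+\xi+\db v$, and $\zeta-du=\xi+\db(v-u)$ is a closed $(0,1)$-form. The case of $(1,0)$-forms is symmetric. A closed form of pure type which is $\partial$- or $\db$-exact vanishes by the maximum principle. This proves (a).

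Finally, $\Delta=0$ means that every $1$-form $\zeta$ with $\partial d\zeta=0$ is closed modulo $\partial A^0+\db A^0$. The last property is equivalent to $d\zeta\in\partial\db A^0$.
\end{proof}

The defects are additive in $V$ and do not change when $V$ is replaced by $\bar V$. For a finite \'etale cover $p:X_0\to X$ we have $A^{\ast,\ast}(X_0,V)=A^{\ast,\ast}(X,p_\ast V)$, and $p_\ast$ preserves unitarity and finiteness of the monodromy. Hence the hypotheses of Theorem \ref{groups} pass to finite \'etale covers.

Let $W$ be the space of closed holomorphic $1$-forms on $X$. We say that \emph{$H^1(X)$ is pure} if the injection $W\oplus\overline W\to H^1(X,\C)$ is surjective. By Lemma \ref{defect}, this holds when $\delta(X,1)=0$.

\section{Basic forms for the Albanese map}\label{basic}

Suppose that $H^1(X)$ is pure and non-zero. Then $H_1(X,\Z)/({\rm torsion})$ is a lattice in $W^\ast$. Let $A$ be the quotient torus and $a:X\to A$ the Albanese map. The map $a^\ast$ identifies the constant $1$-forms on $A$ with $W\oplus\overline W$. Let $\omega$ be the pull-back to $X$ of a constant K\"ahler form on $A$.

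Take the Stein factorization $X\xrightarrow{g}Y\to A$ and put $k=\dim Y\ge1$. Choose a smooth dense Zariski open subset $Y^\circ\subset Y$ on which $Y\to A$ is an immersion and over which $g$ is a submersion. Put $X^\circ=g^{-1}(Y^\circ)$. A tangent vector of $X^\circ$ is \emph{vertical} if it is tangent to a fibre of $g$.

\begin{definition}
A smooth form $\eta$ on $X$ or on $\tilde X$ is \emph{basic} if $\iota_v\eta=0$ and $\iota_vd\eta=0$ for all vertical vectors $v$ over $X^\circ$.
\end{definition}

Equivalently, over $X^\circ$ the form $\eta$ is locally pulled back from $Y^\circ$. Basic forms are stable under wedge products, conjugation, decomposition into types, $\partial$ and $\db$. A basic $(p,q)$-form vanishes if $p>k$ or $q>k$. Since $g$ has connected fibres, a basic form $\eta$ on $X$ induces a form $\eta_Y$ on $Y^\circ$. In particular, $\omega_Y$ is a K\"ahler form.

\begin{lemma}\label{stokes}
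For every basic $2k$-form $\Phi$ on $X$, the integral $I(\Phi)=\int_{Y^\circ}\Phi_Y$ converges absolutely. For every basic $(2k-1)$-form $\eta$ on $X$, we have $I(d\eta)=0$.
\end{lemma}

\begin{proof}
We use Hironaka's flattening theorem \cite{Hi} and resolution of singularities. They give a modification $Y'\to Y$, with $Y'$ a compact manifold, such that the graph $X'\subset X\times Y'$ of the induced meromorphic map has a projection $g':X'\to Y'$ whose fibres all have pure dimension $r=\dim X-k$. Shrinking $Y^\circ$ does not change the integrals. So we may assume that $Y^\circ\subset Y'$ and $g'^{-1}(Y^\circ)=X^\circ$.

Let $y\in Y'$ and $x\in g'^{-1}(y)$. Choose $r$ holomorphic functions near $x$ whose common zero set $S\subset X'$ meets $g'^{-1}(y)$ only at $x$. Each component of $S$ has dimension at least $k$, and $g'|_S$ is finite at $x$. After shrinking, $g':S\to U$ is therefore a finite branched covering, of some degree $m\ge1$, of a connected neighbourhood $U$ of $y$. For a smooth function $\varphi$ with compact support in $U$, we obtain
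\[
\int_{Y^\circ}\varphi\,\Phi_Y=\frac1m\int_S(g'^\ast\varphi)\,\Phi,\qquad
\int_{Y^\circ}d(\varphi\,\eta_Y)=\frac1m\int_Sd\left((g'^\ast\varphi)\,\eta\right).
\]
The integrands on the right are restrictions of smooth forms on $X\times Y'$, and they have compact support in $S$. By Lelong's theorem, integration over an analytic set is a closed current of locally finite mass. Hence these integrals converge absolutely and the second one is zero. Summing over a finite partition of unity on $Y'$ proves the lemma.
\end{proof}

Let $\rho$ be a unitary character and let $\mu\in A^{p,0}(X,\rho)$ be basic, with $p\le k$. On $Y^\circ$, the form $\mu\wedge\bar\mu\wedge\omega^{k-p}$ is a non-zero constant times $|\mu|^2\omega_Y^k$. Therefore
\begin{equation}\label{pos}
I(\mu\wedge\bar\mu\wedge\omega^{k-p})=0\quad\Longrightarrow\quad\mu=0 .
\end{equation}

\section{$\J^1(X)$ and non-unitary characters}

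Let $\J^1(X)$ be the set of all characters $\chi$ of $\pi_1(X)$ with $H^1(X,\chi)\ne0$.

\begin{proposition}\label{jump}
Let $X$ be a compact complex manifold with $\delta(X,1)=0$. Suppose that there is a non-unitary $\chi\in\J^1(X)$ with $\delta(X,\chi^u)=\delta(X,(\bar\chi)^u)=0$. Then $\J^1(X)$ is infinite.
\end{proposition}

\begin{proof}
Put $\theta=\theta_\chi=\theta_{\bar\chi}\ne0$ and write $\theta=dz$ on $\tilde X$. Let $\rho=\chi^u$ and $\sigma=\overline{(\bar\chi)^u}$. Multiplication by $e^{-z}$ maps $A^\ast(X,\chi)$ onto $A^\ast(X,\rho)$ and commutes with $\db$. Multiplication by $e^{-\bar z}$ maps $A^\ast(X,\chi)$ onto $A^\ast(X,\sigma)$ and commutes with $\partial$. Take a closed non-exact form $\zeta\in A^1(X,\chi)$.

\emph{Step 1: $\zeta$ can be chosen basic.}
Apply Lemma \ref{defect}(a) to $e^{-z}\zeta^{0,1}$. After subtracting an exact form from $\zeta$, we have $\zeta^{0,1}=e^z\bar\beta$ with $\beta\in A^{1,0}(X,\bar\rho)$ closed. Next apply the same lemma to $e^{-\bar z}\zeta^{1,0}$. We get
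\[
\zeta=e^{\bar z}\xi+\partial f+e^z\bar\beta
\]
with $\xi\in A^{1,0}(X,\sigma)$ closed and $f\in A^0(X,\chi)$. The equation $d\zeta=0$ reads
\begin{equation}\label{key}
e^{\bar z}\,\bar\theta\wedge\xi+\db\partial f+e^z\,\theta\wedge\bar\beta=0 .
\end{equation}
Let $F$ be a fibre of $g$ over $Y^\circ$. Since $\theta|_F=0$, the character $\chi$ is unitary on $\pi_1(F)$, and $f|_F$ is pluriharmonic by \eqref{key}. The maximum principle on $F$ shows that $df$ vanishes on vertical vectors. Hence $f$ is basic, and so is $\db\partial f$. Contracting \eqref{key} with a vertical $(1,0)$-vector $v$ and with $\bar v$, we find
\[
\xi(v)\,\bar\theta=0,\qquad \overline{\beta(v)}\,\theta=0 .
\]
Since $\theta\neq0$ on a dense set, the closed forms $\xi$ and $\beta$ are basic. Thus $\zeta$ is basic.

\emph{Step 2: there are a unitary character $\tau$ and a closed form $\lambda\in A^{1,0}(X,\tau)$ such that $\theta\wedge\lambda=0$ and $\lambda\notin\C\theta$.}
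The form $\psi=e^{-z}\zeta^{1,0}\in A^{1,0}(X,\rho)$ is basic. Since $\zeta=e^z(\psi+\bar\beta)$ is closed,
\begin{equation}\label{psi}
\partial\psi=-\theta\wedge\psi,\qquad \db\psi=-\theta\wedge\bar\beta .
\end{equation}

Suppose first that $\beta\ne0$. If $k=1$, the basic $(2,0)$-form $\theta\wedge\beta$ is zero. If $k\ge2$, then $\psi\wedge\bar\theta\wedge\beta\wedge\omega^{k-2}$ is a basic $(k,k-1)$-form on $X$. Its $\partial$-derivative vanishes because of its type. By Lemma \ref{stokes} and \eqref{psi},
\[
I(\theta\wedge\bar\beta\wedge\bar\theta\wedge\beta\wedge\omega^{k-2})=0,
\]
so again $\theta\wedge\beta=0$, by \eqref{pos}. Assume that $\beta=c\theta$ for a constant $c\ne0$. Then $\rho=1$, and
\[
0=I\left(d(\psi\wedge\omega^{k-1})\right)=-\bar c\,I(\theta\wedge\bar\theta\wedge\omega^{k-1}),
\]
which contradicts \eqref{pos}. So we can take $\lambda=\beta$.

Suppose now that $\beta=0$, so that $\psi$ is holomorphic. If $k=1$ then $\partial\psi=0$. If $k\ge2$, then
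\[
I(\partial\psi\wedge\overline{\partial\psi}\wedge\omega^{k-2})=I\left(d(\psi\wedge\overline{\partial\psi}\wedge\omega^{k-2})\right)=0,
\]
and again $\partial\psi=0$. Hence $\psi$ is closed and $\theta\wedge\psi=0$. If $\psi=c\theta$, then $c\ne0$ and $\rho=1$, so $e^z\in A^0(X,\chi)$ and $\zeta=d(ce^z)$ is exact. This was excluded, so we can take $\lambda=\psi$.

\emph{Step 3.}
For $t\in\R$ put $\tau_t(\gamma)=\tau(\gamma)e^{t\int_\gamma\theta}$. These characters are distinct, because $|\tau_t|=|\chi|^t$. By Step 2, the form $e^{tz}\lambda\in A^{1,0}(X,\tau_t)$ is closed. If it equals $dh$ with $h\in A^0(X,\tau_t)$, then $e^{-tz}h\in A^0(X,\tau)$ is holomorphic, hence a constant $c$. This gives $\lambda=ct\theta$, a contradiction. So $\tau_t\in\J^1(X)$ for all $t$.
\end{proof}

We combine this with a standard lemma (cf.\ \cite{Be,AN}).

\begin{lemma}\label{kron}
Let $\Gamma=\pi_1(X)$.
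\begin{enumerate}
\item[(a)] If $[\Gamma,\Gamma]^{\rm ab}$ is finitely generated, then $\J^1(X)$ is finite.
\item[(b)] Suppose that $\J^1(X)$ consists of unitary characters. Let $L\supset[\Gamma,\Gamma]$ be a subgroup such that $L^{\rm ab}$ is finitely generated. Then every character of $\Gamma$ occurring in $L^{\rm ab}\otimes\C$ has finite order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\supset[\Gamma,\Gamma]$ and let $\chi\ne1$ be a character of the abelian group $\Gamma/L$. Then $H^\ast(\Gamma/L,\C_\chi)=0$, and the inflation-restriction sequence gives
\[
H^1(X,\chi)=H^1(\Gamma,\C_\chi)\cong\Hom_\Gamma(L^{\rm ab}\otimes\C,\C_\chi).
\]
If $L^{\rm ab}$ is finitely generated, $L^{\rm ab}\otimes\C$ is a finite sum of generalized eigenspaces of $\Gamma/L$. So the last space is non-zero exactly for the characters $\chi$ which occur. Taking $L=[\Gamma,\Gamma]$ gives (a). In (b), each $\gamma\in\Gamma$ acts on $L^{\rm ab}/({\rm torsion})$ by an integer matrix whose eigenvalues all have modulus one. By Kronecker's theorem they are roots of unity. As $\Gamma$ is finitely generated, (b) follows.
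\end{proof}

\section{Nilpotent fundamental groups}\label{nilp}

We first show that the Albanese map is surjective for a topological reason (compare \cite{KP}).

\begin{lemma}\label{onto}
Let $M$ be a connected compact manifold and $a:M\to T=\R^b/\Z^b$ a continuous map which is surjective on fundamental groups. If the induced $\Z^b$-cover $\hat M$ satisfies $\dim H_\ast(\hat M,\Q)<\infty$, then $a$ is surjective.
\end{lemma}

\begin{proof}
Let $R=\Q[\Z^b]$, regarded as a local system on $T$ and on $M$. The ring $R$ is regular and all its maximal ideals have height $b$. So for an $R$-module $H$ of finite length, $\Ext^p_R(H,R)=0$ unless $p=b$. The spectral sequence
\[
\Ext^p_R(H_q(\hat M,\Q),R)\Longrightarrow H^{p+q}(M,R)
\]
is thus concentrated in the column $p=b$. Hence its edge map
\[
a^\ast:H^b(T,R)=\Ext^b_R(\Q,R)\cong\Q\longrightarrow H^b(M,R)
\]
is injective. If $a$ missed a point, it would factor through a space homotopy equivalent to a complex of dimension $b-1$, and this map would be zero.
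\end{proof}

\begin{proposition}\label{cup}
Let $X$ be a compact complex manifold such that $H^1(X)$ is pure and non-zero, $\pi_1(X)$ is torsion-free nilpotent, and $\dim H_\ast(\tilde X,\Q)<\infty$. If $\eta$ is a constant $2$-form on the Albanese torus and $a^\ast\eta$ is $\partial\db$-exact, then $\eta=0$.
\end{proposition}

\begin{proof}
The kernel $K$ of $\pi_1(X)\to\pi_1(A)$ is finitely generated, torsion-free and nilpotent. So it has a compact nilmanifold as classifying space. By the Cartan--Leray spectral sequence, $\tilde X/K$ has finite-dimensional rational homology. Hence $a$ is surjective by Lemma \ref{onto}, that is, $k=\dim A$.

Write $a^\ast\eta=\partial\db u$. The function $u$ is pluriharmonic on the fibres over $Y^\circ$, so it is basic. For every constant $(2k-2)$-form $\nu$ on $A$, Lemma \ref{stokes} gives
\[
I(a^\ast(\eta\wedge\nu))=I\left(d(\db u\wedge a^\ast\nu)\right)=0 .
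\]
Since $I(\omega^k)>0$, the constant top-degree form $\eta\wedge\nu$ is zero. This holds for all $\nu$, so $\eta=0$.
\end{proof}

Let $\Gamma=\pi_1(X)$ and let $\Gamma=C^1\Gamma\supset C^2\Gamma\supset\cdots$ be its lower central series. The five-term exact sequence of $\Gamma\to\Gamma^{\rm ab}$ and the injectivity of $H^2(\Gamma,\C)\to H^2(X,\C)$ give a natural isomorphism
\begin{equation}\label{five}
\Hom(C^2\Gamma/C^3\Gamma,\C)\cong
\mathcal K(X):=\ker\left({\textstyle\bigwedge^2}H^1(X,\C)\to H^2(X,\C)\right).
\end{equation}
If $\mathcal K(X)=0$, then $C^j\Gamma/C^{j+1}\Gamma$ is finite for all $j\ge2$. So \emph{if $\Gamma$ is torsion-free nilpotent and $\mathcal K(X)=0$, then $\Gamma$ is abelian}. When $H^1(X)$ is pure, $\mathcal K(X)$ is the space of constant $2$-forms $\eta$ on $A$ such that $a^\ast\eta$ is $d$-exact. Note that $a^\ast\eta$ is always $\partial$-closed.

\section{Solvable fundamental groups}\label{solv}

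This section proves Theorem \ref{groups}. We use three known results.
\begin{itemize}
\item A solvable fundamental group of a compact K\"ahler manifold is virtually nilpotent (Delzant \cite{De}).
\item A finitely generated metabelian group is residually finite (Hall \cite{Hal}).
\item If a finitely generated solvable group is not virtually nilpotent, then some subgroup of finite index has a metabelian quotient which is not virtually nilpotent (Groves \cite{Gr}; see \cite[Theorem 1.6 and Section 5]{Br}).
\end{itemize}

\begin{lemma}\label{meta}
Let $X$ be a compact complex manifold such that $H^1(X)$ is pure and $\Gamma=\pi_1(X)$ is solvable. Then the maximal metabelian quotient $M$ of $\Gamma$ is polycyclic.
\end{lemma}

\begin{proof}
If $b_1(X)=0$, then $[M,M]$ is an abelian subgroup of finite index and we are done. Otherwise we use the notation of Section \ref{basic}. Let $F$ be a fibre over $Y^\circ$ and let $K$ be the image of $\pi_1(F)$ in $M$. The sequence $\pi_1(F)\to\pi_1(X^\circ)\to\pi_1(Y^\circ)\to1$ is exact, and $\pi_1(X^\circ)\to\Gamma$ is surjective. So $K$ is normal, and we have a surjection
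\[
\phi:\pi_1(Y^\circ)\to Q=M/K .
\]
The group $K$ is finitely generated. Its image in $M^{\rm ab}=H_1(X,\Z)$ is finite, because $a$ contracts $F$. Hence $K\cap[M,M]$ is a finitely generated abelian group and $K$ is polycyclic. It remains to show that $Q$ is polycyclic.

Take a projective modification $Y'\to Y$, isomorphic over $Y^\circ$, such that $Y'$ is smooth and $D=Y'\setminus Y^\circ$ is a simple normal crossing divisor. Take a smooth modification $X'\to X$, isomorphic over $X^\circ$, on which $g$ becomes a holomorphic map $g':X'\to Y'$. Then $\pi_1(X')=\Gamma$. Above a smooth point of $D$, choose a small holomorphic disc in $X'$ meeting $g'^{-1}(D)$ only at its centre. Its boundary is trivial in $\Gamma$ and maps to a positive power of a meridian of $D$. So $\phi$ sends the meridians of $D$ to elements of finite order.

Cover $D$ by finitely many polydiscs $U_i$ in which it is a union of coordinate hyperplanes. Each $\pi_1(U_i\setminus D)$ is abelian and generated by meridians, so its image in $Q$ is finite. By Hall's theorem there is a normal subgroup $Q_1\subset Q$ of finite index meeting all these images trivially. By the Grauert--Remmert theorem, the corresponding cover $Y_1^\circ\to Y^\circ$ extends to a finite map $Y_1\to Y'$ with $Y_1$ normal. Let $Z\to Y_1$ be a projective resolution, isomorphic over $Y_1^\circ$. The map $Z\to A$ is a composite of finite maps and projective modifications, so $Z$ is a compact K\"ahler manifold.

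The kernel of $\pi_1(Y_1^\circ)\to\pi_1(Z)$ is normally generated by small loops around the boundary divisors. Each such loop projects into some $U_i\setminus D$, so $\phi$ kills it, by the choice of $Q_1$. Hence $\pi_1(Z)$ surjects onto $Q_1$.

Let $X_1\to X'$ be the finite \'etale cover defined by $Q_1$. Its part over $Y^\circ$ is $X^\circ\times_{Y^\circ}Y_1^\circ$, a bundle over $Y_1^\circ$ with connected fibre $F$. This projection extends to a meromorphic map from $X_1$ to $Z$, whose graph is an irreducible component of $X_1\times_{Y'}Z$. A resolution of the graph has fundamental group $\pi_1(X_1)$, and this group therefore surjects onto $\pi_1(Z)$. So $\pi_1(Z)$ is solvable. By Delzant's theorem, $Q_1$ is virtually nilpotent. Thus the finitely generated solvable group $Q$ is polycyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Assume that $\Gamma=\pi_1(X)$ is not virtually nilpotent. By Groves' theorem, after passing to a finite cover we may assume that $\Gamma$ is solvable and that its maximal metabelian quotient $M$ is not virtually nilpotent. By Lemma \ref{meta}, the abelian group $[M,M]=[\Gamma,\Gamma]^{\rm ab}$ is finitely generated. So $\J^1(X)$ is finite by Lemma \ref{kron}(a), and it consists of unitary characters by Proposition \ref{jump}. By Lemma \ref{kron}(b), a subgroup of finite index in $M$ acts unipotently on $[M,M]\otimes\C$ and trivially on the finite torsion subgroup of $[M,M]$. Such a subgroup is nilpotent, a contradiction.

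For the second assertion, pass to a finite cover so that $\Gamma$ is torsion-free nilpotent. We may assume $\Gamma\neq1$. We have $\Delta(X,1)=0$. For $\eta\in\mathcal K(X)$, the form $a^\ast\eta$ is $\partial\db$-exact by Lemma \ref{defect}(b), so $\eta=0$ by Proposition \ref{cup}. Hence $\mathcal K(X)=0$ and $\Gamma$ is abelian.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the following theorem of Catanese (\cite[Proposition 2.9]{Cat}; see also \cite[Theorem 2.2]{COP}). A compact complex $n$-fold which has the integral cohomology ring of a $2n$-dimensional real torus, and which has $n$ linearly independent closed holomorphic $1$-forms, is biholomorphic to a complex torus.

\begin{lemma}\label{flat}
Let $X$ be a compact aspherical complex manifold. Suppose that it has a finite Galois \'etale cover $X_0$ such that $\pi_1(X_0)$ is free abelian and $H^1(X_0)$ is pure. Then $X$ satisfies condition (3).
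\end{lemma}

\begin{proof}
The manifold $X_0$ is homotopy equivalent to a torus of real dimension $2n$. By purity and Catanese's theorem it is a complex torus. Automorphisms of a complex torus are affine. So $\pi_1(X)$ acts on $\tilde X=\C^n$ by affine maps whose linear parts form a finite group, and this group preserves a Hermitian inner product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(2) follows from $0\le\delta\le\Delta$, and (3)$\Rightarrow$(4) is clear. On a compact K\"ahler manifold the $\partial\db$-lemma holds for unitary flat bundles (see \cite[Section 2]{Sim}), so (4)$\Rightarrow$(1) by Lemma \ref{defect}(b).

Assume (2). By Theorem \ref{groups}, $X$ has a finite Galois cover $X_0$ with free abelian fundamental group. Since $\delta(X_0,1)=0$, Lemma \ref{flat} gives (3).

Now let $X$ be homotopy equivalent to $G/\Gamma$, and identify $\pi_1(X)$ with $\Gamma$. Let $N$ be the nilradical of $G$, with Lie algebra $\n$. Put $N_0=G$, $N_1=N$ and $N_{j+1}=[N,N_j]$ for $j\ge1$. By the theorems of Mostow and Malcev (see \cite[Chapters II and III]{R}), $\Gamma$ is torsion-free polycyclic, and each group
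\[
\Lambda_j=(\Gamma\cap N_j)/(\Gamma\cap N_{j+1})
\]
is a lattice in the vector group $N_j/N_{j+1}$. So the roots are exactly the characters of $\Gamma$ occurring in the modules $\Lambda_j\otimes\C$. They factor through the free abelian group $\Lambda_0$. Hence the $\alpha_i$ and the $\alpha_i^u$ are topologically trivial, and (1)$\Rightarrow$(5)$\Rightarrow$(6).

We prove (6)$\Rightarrow$(3). We first record the following fact.
\begin{itemize}
\item[$(\ast)$] If $B'\subset B$ are normal subgroups of $\Gamma$ and $B/B'$ is abelian, then every composition factor of the $\Gamma$-module $(B/B')\otimes\C$ is a root.
\end{itemize}
Indeed, the subgroups $B\cap N_j$ induce a filtration of $B/B'$ whose graded pieces are subquotients of the $\Lambda_j$.

The set $\J^1(X)$ is finite by Lemma \ref{kron}(a). By the proof of that lemma and $(\ast)$, its elements are roots. If $\chi\in\J^1(X)$ were non-unitary, then $\chi$ and $\bar\chi$ would be non-unitary roots, and (6) would contradict Proposition \ref{jump}. So Lemma \ref{kron}(b) applies to $L=\Gamma\cap N$. Since $\Lambda_1$ is a quotient of $L^{\rm ab}$, the characters of $\Gamma$ in $(\n/[\n,\n])_\C$ have finite order. Every non-trivial root is a product of these characters. Thus all roots have finite order, and (6) says that
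\begin{equation}\label{allroots}
\Delta(X,\alpha_i)=0\qquad(1\le i\le 2n).
\end{equation}
The set of roots is now stable under inversion.

Put $\Gamma_0=\bigcap_i\ker\alpha_i$. The group ${\rm Ad}(\Gamma_0)$ is unipotent and $\ker{\rm Ad}$ is central, so $\Gamma_0$ is nilpotent. Let $X_0\to X$ be the corresponding cover, with finite abelian deck group $H=\Gamma/\Gamma_0$. We have the isotypic decomposition
\[
A^{\ast,\ast}(X_0,1)=\bigoplus_{\psi\in\Hom(H,\C^\ast)}A^{\ast,\ast}(X,\psi).
\]
By $(\ast)$, only roots occur in the $H$-module $H^1(X_0,\C)=\Hom(\Gamma_0,\C)$. Hence $H^1(X_0)$ is pure, by \eqref{allroots} and Lemma \ref{defect}(a).

By $(\ast)$ and \eqref{five}, only roots occur in $\mathcal K(X_0)$ as well. Let $a$ be the Albanese map of $X_0$, and let $\eta\in\mathcal K(X_0)$ lie in the isotypic component of a root $\psi$. Then $a^\ast\eta\in A^2(X,\psi)$ is $\partial$-closed and is $d$-exact in $A^\ast(X,\psi)$. By \eqref{allroots} and Lemma \ref{defect}(b) it is $\partial\db$-exact. Proposition \ref{cup}, applied to $X_0$, gives $\eta=0$. So $\mathcal K(X_0)=0$ and $\Gamma_0$ is free abelian. Lemma \ref{flat} now gives (3).
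\end{proof}

\section{Examples}\label{ex}

We call a bounded double complex \emph{acyclic} if its rows and columns are exact. An acyclic double complex satisfies the $\partial\db$-lemma \cite[Section 5]{DGMS}.

\begin{lemma}\label{bundle}
Let $B$ be a compact complex manifold whose fundamental group $\Lambda$ acts on a complex torus $P=U/L$ by holomorphic group automorphisms. Put $X=(\tilde B\times P)/\Lambda$, and let $V$ be an irreducible unitary representation of $\pi_1(X)=L\rtimes\Lambda$. If $L$ acts non-trivially on $V$, then $A^{\ast,\ast}(X,V)$ is acyclic. Otherwise it is the direct sum of an acyclic double complex and
\[
\bigoplus_{r,s}A^{\ast-r,\ast-s}\left(B,\ V\otimes{\textstyle\bigwedge^r}U^\ast\otimes{\textstyle\bigwedge^s}\bar U^\ast\right).
\]
\end{lemma}

\begin{proof}
In the first case $V^L=0$, so $V|_P$ is a sum of non-trivial unitary line bundles. These have no $\db$- or $\partial$-cohomology on $P$. In the second case, averaging over the translations of $P$ is a projection of double complexes onto the displayed sum, and on $P$ it induces isomorphisms in $\db$- and $\partial$-cohomology. In both cases, the double complex claimed to be acyclic consists of the global sections of a double complex of fine sheaves on $B$. The rows and columns of the latter are exact, by the K\"unneth formula for the product of a polydisc and $P$. The lemma follows.
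\end{proof}

\begin{example}[Infinite monodromy is needed]\label{naka}
We take a Nakamura solvmanifold, as in \cite[Section 8]{K}; its untwisted cohomology is studied in \cite{AK1}. Let $e^c=3+2\sqrt2$, let $b\in\R\setminus\pi\Q$, and put
\[
\Lambda=c\Z+\sqrt{-1}\,b\Z,\qquad
L=\{(u+v\sqrt2,\ u-v\sqrt2)\mid u,v\in\Z[\sqrt{-1}]\}\subset\C^2 .
\]
Let $\kappa(\lambda)=e^{{\rm Re}\,\lambda}$, and let $\Lambda$ act on $P=\C^2/L$ by ${\rm diag}(\kappa,\kappa^{-1})$. Then $X_1=(\C\times P)/\Lambda$ is a solvmanifold which fibres over the elliptic curve $E=\C/\Lambda$. Its fundamental group is not virtually nilpotent, so $X_1$ is not K\"ahler.

The summands in Lemma \ref{bundle} are shifts of $A^{\ast,\ast}(E,\rho\kappa^w)$, where $\rho$ is a unitary character of $\Lambda$ and $|w|\le2$. For $w=0$ they satisfy the $\partial\db$-lemma. Put $\tau(\lambda)=\kappa^u(\lambda)=e^{-\sqrt{-1}\,{\rm Im}\,\lambda}$. The characters $\rho\kappa^w$ and $\rho\tau^w$ define the same holomorphic line bundle. So the $\db$-cohomology vanishes unless $\rho\tau^w=1$. By conjugation, the $\partial$-cohomology vanishes unless $\bar\rho\tau^w=1$.

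Hence the $\partial\db$-lemma holds in all degrees for every irreducible unitary flat bundle on $X_1$ other than $\tau^{\pm1}$ and $\tau^{\pm2}$. These four characters have infinite order. In particular, every finite \'etale cover of $X_1$ satisfies the $\partial\db$-lemma.
\end{example}

\begin{example}[Higher rank is needed beyond solvmanifolds]
On $T=(\C/\Z[\sqrt{-1}])^3$, the commuting involutions
\[
s_1(w)=(w_1+\tfrac12,\,-w_2,\,-w_3),\qquad
s_2(w)=(-w_1,\,w_2+\tfrac12,\,-w_3+\tfrac12)
\]
generate a free action of $H=(\Z/2)^2$ with $H^1(T,\C)^H=0$. Let $s_1$ act on $X_1$ by $(z_1,z_2,z_3)\mapsto(-z_1,z_3,z_2)$, and let $s_2$ act trivially. The quotient $X_2=(X_1\times T)/H$ is aspherical. Its fundamental group is polycyclic and not virtually nilpotent, so $X_2$ is not homotopy equivalent to a compact K\"ahler manifold.

The argument of Example \ref{naka}, with $P\times T$ in place of $P$, gives the $\partial\db$-lemma for all flat bundles with finite monodromy on $X_1\times T$. Taking $H$-invariants gives the same on $X_2$. Since $H^1(X_1,\C)=\langle dz_1,d\bar z_1\rangle$, we have $b_1(X_2)=0$. So every flat line bundle on $X_2$ has finite order and satisfies the $\partial\db$-lemma. Moreover, $X_2$ has no non-zero holomorphic $1$-forms. It therefore has the strong- and hyper-strong-Hodge-decompositions of \cite{K}.
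\end{example}

\begin{example}[Hodge numbers do not suffice]
Let $X_3$ be the quotient of $\C^3$ by the transformations
\[
(z_1,z_2,z_3)\mapsto(z_1+m_1,\ z_2+m_2,\ z_3+m_3+(m_2+\bar m_2)z_1),\qquad m_j\in\Z[\sqrt{-1}].
\]
This is a nilmanifold with $b_1=4$, so it is not K\"ahler. Its untwisted Hodge numbers are studied in \cite{COUV}. It is a principal elliptic bundle $p:X_3\to B=(\C/\Z[\sqrt{-1}])^2$, and $R^1p_\ast\mathcal O$ is trivial. The form $\nu=dz_3-(z_2+\bar z_2)dz_1$ descends to $X_3$ and satisfies
\[
\partial\nu=dz_1\wedge dz_2,\qquad \db\nu=dz_1\wedge d\bar z_2 .
\]
By the first equation, the Leray differential of the generator $\bar\nu$ of $H^0(B,R^1p_\ast\mathcal O)$ is non-zero. So $H^{0,1}(X_3)=\langle d\bar z_1,d\bar z_2\rangle$. The bundle $\Omega^1$ is an extension of $\mathcal O\nu$ by $\mathcal Odz_1\oplus\mathcal Odz_2$, which is non-split by the second equation. Thus $h^{1,0}=h^{0,1}=2$.

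Let $V$ be a non-trivial irreducible unitary flat bundle. The fundamental group of the fibre is central, so it acts on $V$ by a character. Either this character is non-trivial, or $V$ is a non-trivial character of $\pi_1(B)$. In both cases the Leray spectral sequence gives $h^{0,1}(V)=0$, and so $b_1(V)=0$ by Lemma \ref{defect}. The description of $\Omega^1$ gives $h^{1,0}(V)=0$. Therefore every unitary $V$ satisfies
\[
h^{1,0}(V)=h^{0,1}(\bar V),\qquad b_1(V)=h^{1,0}(V)+h^{0,1}(V).
\]
In particular $\delta(X_3,V)=0$ for all $V$. So the condition on $\Delta$ cannot be dropped from Theorem \ref{main}(2) or from the second assertion of Theorem \ref{groups}.
\end{example}

\begin{example}[Solvability is needed]
Take a quaternion division algebra over a real quadratic field which splits at both real places. Let $\mathfrak o$ be an order in it, and let $\Lambda$ be a torsion-free subgroup of finite index in the group of elements of $\mathfrak o$ of reduced norm one. Then $\Lambda$ is a cocompact lattice in $SL_2(\R)\times SL_2(\R)$, and both of its projections are dense. Let $\HH$ be the upper half plane. The quotient $B=(\HH\times\HH)/\Lambda$ is a compact K\"ahler surface.

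The group $\Lambda$ acts by left multiplication on $U=\mathfrak o\otimes_\Z\C$ and preserves the lattice $L=\mathfrak o\otimes_\Z\Z[\sqrt{-1}]$. Each of $U$, $U^\ast$ and $\bar U^\ast$ is isomorphic to $S_1^{\oplus2}\oplus S_2^{\oplus2}$, where $S_j=\C^2$ is the standard representation of the $j$-th factor. The manifold
\[
X_4=(\HH\times\HH\times U/L)/\Lambda
\]
is compact and aspherical. It is not K\"ahler: the restriction of a K\"ahler class to a fibre would give a $\Lambda$-invariant Hermitian inner product on $U$.

We claim that $\Delta(X_4,V)=0$ for every unitary flat bundle $V$. In Lemma \ref{bundle}, the summand with $r=s=0$ satisfies the $\partial\db$-lemma, and the summands with $r+s\ge2$ are zero in degree one. So it suffices to show the following: if $V$ is a unitary representation of $\Lambda$ and $s\in A^0(B,V\otimes S_j)$ is pluriharmonic, then $s=0$. By symmetry we take $j=1$.

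The bundle $S_1$ has an $SL_2(\R)$-equivariant Hermitian metric depending only on the first variable. So $|s|^2$ is subharmonic on each leaf $\{x\}\times\HH$. On a leaf through a maximum point of $|s|^2$, this function is constant, and hence so is the harmonic map $s$. This leaf is dense in $B$, so the derivative of $s$ in the second variable vanishes everywhere.

Thus $s$ is an equivariant map $\HH\to V\otimes\C^2$. The group $SL_2(\R)$ acts on maps $f:\HH\to\C^2$ by $(g\cdot f)(x)=gf(g^{-1}x)$. The finite-dimensional space
\[
\Sigma=\{(\ell\otimes{\rm id})\circ s\mid\ell\in V^\ast\}
\]
is stable under the first projection of $\Lambda$, and as a $\Lambda$-module it is a quotient of $V^\ast$. By density, $\Sigma$ is a finite-dimensional unitary representation of $SL_2(\R)$, so the action is trivial. But $-{\rm id}\in SL_2(\R)$ acts by $-1$. Hence $\Sigma=0$ and $s=0$. So $X_4$ satisfies condition (1) of Theorem \ref{main} and does not satisfy condition (4).
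\end{example}

\end{document}
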